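\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\newcommand{\vv}{\medskip}

\begin{document}

\title{Pinning of Lattice Fronts in an Open Dense Set of Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider fronts of bistable reaction diffusion equations on $\Z^2$. Weak coupling pins these fronts in all directions, while formal asymptotics has suggested that at strong coupling pinning is confined to rational directions. We prove that it is not. For the cubic nonlinearity at every coupling strength, and more generally for every entire nonlinearity, each rational direction lies in an open arc of directions on which the length of the pinning interval is bounded below. Pinning therefore occurs in an open dense set of directions, and in particular in irrational ones. The same holds for generic smooth nonlinearities. As a consequence, there are curved interfaces of arbitrarily large scale which never move. The proof continues a hypothetical continuum of stationary kinks into the complex domain, where it violates the maximum principle. No nondegeneracy condition is assumed.
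\end{abstract}

\section{Introduction}

This paper concerns the lattice differential equation
\begin{equation}\label{LDE}
\dot u(x)=(\Delta u)(x)-f(u(x),a),\qquad
(\Delta u)(x)=\sum_{x'\sim x}u(x')-4u(x),\qquad x\in\Z^2,
\end{equation}
where the sum runs over the four nearest neighbors of $x$. Following Hoffman and Mallet-Paret \cite{HMP}, we take $f$ to be a {\bf normal family}. This means that $f$ is $C^2$ on $[-1,1]\times(-1,1)$, that $f(\cdot,a)$ vanishes exactly at $-1$, $a$ and $1$, and that
\[
f'(\pm1,a)>0,\qquad f'(a,a)<0,\qquad
\frac{\partial f}{\partial a}(u,a)>0\ \hbox{ for }|u|<1,
\]
with the prime denoting $\partial/\partial u$. The main example is
\begin{equation}\label{cubic}
f(u,a)=d^{-1}(u^2-1)(u-a),
\end{equation}
which after a rescaling of time gives the discrete Nagumo, or Allen--Cahn, equation with {\bf coupling strength} $d>0$. Large $d$ corresponds to a fine grid.

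A front with direction vector $\nu=(\nu_1,\nu_2)\ne0$ and speed $c$ is a solution $u(x,t)=\phi(x\cdot\nu-ct)$ with $\phi$ nondecreasing and $\phi(\pm\infty)=\pm1$. Its profile satisfies
\begin{equation}\label{WP}
-c\phi'(\xi)=\sum_{i=1}^2\big(\phi(\xi+\nu_i)+\phi(\xi-\nu_i)-2\phi(\xi)\big)-f(\phi(\xi),a).
\end{equation}
We rely on the following results of Mallet-Paret \cite{MP99}. A front exists for exactly one speed $c=c(a,\nu)$. This speed is continuous, is nondecreasing in $a$, and is positively homogeneous in $\nu$. If $c\ne0$, then $\phi$ is $C^1$ and $\phi'>0$. For $\nu=(\cos\theta,\sin\theta)$, the values of $a$ at which $c=0$ thus form an interval with endpoints $a_-(\theta)\le a_+(\theta)$, the {\bf pinning interval}. We call the direction $\theta$ {\bf pinned} if $a_-(\theta)<a_+(\theta)$, and {\bf rational} if $\tan\theta$ is rational or infinite.

The integral $I(a)=\int_{-1}^1f(u,a)\,du$ is strictly increasing and changes sign, so it has a unique zero $a_0$, the {\bf balanced value}. When $c\neq0$, multiplying \eqref{WP} by $\phi'$ and integrating gives
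\begin{equation}\label{energy}
c\int_\R\phi'(\xi)^2\,d\xi=I(a).
\end{equation}
Hence $a_0$ belongs to every pinning interval.

The dependence of $a_\pm$ on $\theta$ was first studied by Cahn, Mallet-Paret and Van Vleck \cite{CMV}. For a discontinuous sawtooth nonlinearity they found that $a_+$ jumps at every rational direction, an effect known as crystallographic pinning. Mallet-Paret \cite{MP01} obtained such jumps for nonlinearities close to the sawtooth. Hoffman and Mallet-Paret \cite{HMP} proved that for generic $f$,
\[
\limsup_{\theta\to0,\ \theta\ne0}a_+(\theta)<a_+(0).
\]
Their theorem shows that the pinning interval shrinks when the front is tilted away from a lattice axis. It leaves open whether any pinning remains, and, more basically, whether irrational directions are pinned.

For small $d$ all directions are pinned, by the argument of Keener \cite{Keener}. For large $d$ the prevailing picture is different. Using formal exponential asymptotics, Dean, Matthews, Cox and King \cite{DMCK} concluded that the pinning region has nonzero width only in rational directions, and the survey \cite[Section 3.4]{BHL} reports the same dichotomy. To our knowledge, no irrational direction was known to be pinned for the cubic \eqref{cubic} once the coupling is strong.

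We show that this dichotomy fails at every fixed coupling strength. Our only hypothesis concerns the balanced nonlinearity $g=f(\cdot,a_0)$.
\vv

\noindent{\bf Condition M.} The function $g$ extends meromorphically to $\C$, and the function $F(u)=4u+g(u)$ satisfies $\im F(\omega)<0$ at some point $\omega$ with $\im\omega>0$.
\vv

Every entire bistable $g$ satisfies Condition M, because an entire function which is real on $\R$ and maps the upper half plane into its closure is affine. Thus the cubic \eqref{cubic} is covered for every $d>0$, as are all other polynomial nonlinearities.

\begin{theorem}\label{main}
Let $f$ be a normal family for which $f(\cdot,a_0)$ satisfies Condition M. Then for every rational direction $\theta_0$ there exists $\delta>0$ such that
\begin{equation}\label{arc}
a_-(\theta)\le a_0-\delta\quad\hbox{and}\quad a_+(\theta)\ge a_0+\delta
\qquad\hbox{whenever }|\theta-\theta_0|\le\delta .
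\end{equation}
In particular, the pinned directions contain an open dense subset of the circle.
\end{theorem}

Let $\mathcal B$ be the set of $g\in C^2[-1,1]$ which satisfy $g(\pm1)=0$, $g'(\pm1)>0$ and $\int_{-1}^1g=0$, and which have exactly one zero in $(-1,1)$, with $g'<0$ there. We give $\mathcal B$ the $C^2$ topology, in which it is a Baire space.

\begin{theorem}\label{generic}
There is a residual set $\mathcal B_0\subseteq\mathcal B$ such that the conclusion of Theorem \ref{main} holds for every normal family with $f(\cdot,a_0)\in\mathcal B_0$.
\end{theorem}

Pinning on a whole arc of directions has a consequence for curved interfaces which pinning in an isolated direction does not give. A vector in $\Z^2$ is called primitive if its entries are coprime.

\begin{theorem}\label{frozen}
Let $f$ be as in Theorem \ref{main} or Theorem \ref{generic}, let $\nu,\ell\in\Z^2$ be orthogonal primitive vectors, and let $\eps>0$. Then there exist $\delta>0$ and $R>0$ with the following property. Suppose that $|a-a_0|\le\delta$ and that $H:\R\to\R$ is monotone, with Lipschitz constant at most $\delta$. Let $u$ solve \eqref{LDE}, with $u(x,0)=1$ where $x\cdot\nu>H(x\cdot\ell)$ and $u(x,0)=-1$ elsewhere. Then
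\[
|u(x,t)-u(x,0)|\le\eps\quad\hbox{for all }t\ge0,\quad\hbox{whenever }|x\cdot\nu-H(x\cdot\ell)|\ge R .
\]
\end{theorem}

The constant $R$ does not depend on $H$. Taking $H(y)=\lambda H_0(y/\lambda)$ and letting $\lambda\to\infty$, we obtain macroscopically curved interfaces which are stationary on every time scale. So at no fixed coupling strength is the large-scale motion of the balanced lattice Allen--Cahn equation a curvature flow with everywhere positive mobility. This contrasts with the curvature-driven flattening of moving fronts \cite{JH}. In periodic media, vanishing mobility was obtained by Feldman and Morfe \cite{FM} for specially constructed coefficients.

The second half of Condition M cannot be dropped. For $0<s<1$ the rational function $g(u)=2s^2u(u^2-1)/(1-s^2u^2)$ has the continuum of horizontal standing waves $\tanh(\xi+x_1\operatorname{artanh}s)$, $\xi\in\R$. Such a continuum rules out pinning in that direction \cite{HPS}; see \cite{HSV} for further examples. For this $g$, the function $F$ does preserve the upper half plane.

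Our argument gives no estimate for $\delta$ in \eqref{arc}, and we do not claim that every direction is pinned. The arcs may shrink as $d\to\infty$, so there is no conflict with the asymptotics of \cite{DMCK} taken at a fixed direction.

We now describe the proof. A front which is slightly tilted from a rational direction consists of long flat terraces separated by steps, or {\bf kinks}. These are the doubly heteroclinic solutions of \cite{HMP}, and they are analogs of the secondary laminations of Moser--Bangert theory \cite{Bangert,LiCui,Moser}. If \eqref{arc} fails, then in the limit the fronts sweep out a foliation of $\Z^2\times[-1,1]$ by equilibria. Either all of its leaves are periodic along the interface, or it contains a continuum of kinks. In the horizontal direction the first alternative is a saddle connection of a planar map, and for entire $g$ it is excluded by a theorem of Ushiki \cite{Ushiki}. The second alternative is the one that matters for nearby directions. It is an infinite-dimensional problem, and we treat both alternatives by a different method.

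The imaginary part of a complex equilibrium solves a real linear equation, and so obeys the strong maximum principle. Suppose that the equation outside a large box can be solved holomorphically in terms of the values in the box. Then a continuum of real equilibria lies in a finite-dimensional complex analytic set. Condition M lets us write down a pluriharmonic function which attains a maximum on the part of this set where all imaginary parts are positive, and this leads to a contradiction.

The main difficulty is the exterior problem. The terraces on either side of a kink may be degenerate, to an unknown order. The kink then has algebraic tails, and its linearization is not Fredholm. We overcome this by measuring perturbations in the Poincar\'e metric of discs spanned by real leaves. In this metric the quadratic part of the nonlinearity drops out, and what remains is controlled by the summability of the gaps between leaves.

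Several ideas are borrowed from other subjects. Using a positive imaginary part to control a holomorphic function goes back to Kolmogorov's theorem on conjugate functions. The comparison of an analytic map with a M\"obius map on small discs comes from one-dimensional dynamics \cite{dFdM}. The linear estimate combines Kato's inequality with the argument of Khas'minskii's lemma. The analysis of the tails uses Weierstrass's field theory and the Peierls barrier of Aubry--Mather theory \cite{Aubry,Mather}.

The foliation is constructed in Section 2. Section 3 contains the complex-analytic argument and disposes of the periodic alternative. Section 4 describes the tails of a kink, and Section 5 solves the exterior problem. These are combined in Section 6 to prove Theorem \ref{main}. Theorems \ref{generic} and \ref{frozen} are proved in Section 7.

\section{Foliations by Standing Waves}

For $g\in\mathcal B$ and $F(u)=4u+g(u)$, the equilibria of $\dot u=\Delta u-g(u)$ are the solutions of
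\begin{equation}\label{eq}
F(u(x))=\sum_{x'\sim x}u(x').
\end{equation}
Let $\nu,\ell\in\Z^2$ be orthogonal primitive vectors. Given commuting homeomorphisms $h_1$ and $h_2$, we write $h^x=h_1^{x_1}\circ h_2^{x_2}$ for $x\in\Z^2$.
\vv

\noindent{\bf Definition.} A {\bf foliation of type} $(\nu,\ell)$ for $g$ is a pair of commuting increasing homeomorphisms $h_1,h_2$ of $[-1,1]$ such that
\begin{gather}
h_1+h_1^{-1}+h_2+h_2^{-1}=F,\label{fol1}\\
h^x\ge\id\quad\hbox{if }x\cdot\nu>0\hbox{ or }x=\ell.\label{fol2}
\end{gather}
Its {\bf leaves} are the functions $u(x)=h^x(\alpha)$, where $\alpha\in[-1,1]$.
\vv

Every leaf solves \eqref{eq}. Translates of leaves are leaves, and distinct leaves are strictly ordered. Most of the paper is devoted to the following result.

\begin{theorem}\label{nofol}
If $g\in\mathcal B$ satisfies Condition M, then $g$ has no foliation of any type.
\end{theorem}

We first explain how foliations arise.

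\begin{lemma}\label{compact}
Let $g_j\to g\in\mathcal B$ uniformly. Suppose that $h_{1,j},h_{2,j}$ are commuting increasing homeomorphisms of $[-1,1]$ which satisfy \eqref{fol1} with $F_j(u)=4u+g_j(u)$, and that each inequality in \eqref{fol2} holds for all large $j$. Then $g$ has a foliation of type $(\nu,\ell)$.
\end{lemma}

\begin{proof}
The four maps $h_{i,j}^{\pm1}$ are increasing and add up to $F_j$, so their increments are bounded by those of $F_j$. They are therefore equicontinuous, and all four converge uniformly along a subsequence. The limits of $h_{i,j}$ and $h_{i,j}^{-1}$ are mutually inverse, and the remaining properties pass to the limit.
\end{proof}

\begin{proposition}\label{limit}
Let $f$ be a normal family and let $\nu\in\Z^2$ be primitive. Suppose that $a_j\to a_0$, that $\nu^j\to\nu$, and that $c_j=c(a_j,\nu^j)\ne0$. Then $f(\cdot,a_0)$ has a foliation of type $(\nu,\ell)$ for one of the two choices of $\ell$.
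\end{proposition}

\begin{proof}
After passing to a subsequence we can choose $\ell$ so that $\ell\cdot\nu^j\ge0$ for all $j$. Let $\phi_j$ be the wave profile, and define $h_{i,j}(\phi_j(\xi))=\phi_j(\xi+\nu^j_i)$ and $h_{i,j}(\pm1)=\pm1$. These are commuting increasing homeomorphisms, and each inequality in \eqref{fol2} holds for large $j$. By \eqref{WP}, they satisfy \eqref{fol1} with
\[
g_j(\phi_j(\xi))=f(\phi_j(\xi),a_j)-V_j(\xi),\qquad V_j=c_j\phi_j'.
\]
Equation \eqref{WP} and its derivative give $|V_j|\le C$ and $|c_jV_j'|\le C$, with $C$ independent of $j$. By \eqref{energy} we have $\int V_j^2=|c_jI(a_j)|$. If $|V_j|$ takes the value $b$, then it is at least $b/2$ on an interval of length $b|c_j|/C$. Hence $\sup|V_j|^3\le4C|I(a_j)|\to0$, and Lemma \ref{compact} applies.
\end{proof}

From now until the end of the proof of Theorem \ref{nofol}, we assume that $g$ satisfies Condition M and has a foliation of type $(\nu,\ell)$. The letter $C$ denotes constants which may change from line to line, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$.

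Choose $\ell'\in\Z^2$ with $\ell'\cdot\nu=1$, and write $x=n\ell'+m\ell$ as $x=(n,m)$. The neighbors of $(n,m)$ are then $(n,m)\pm(\nu_i,\mu_i)$ for $i=1,2$, where the $\mu_i$ are integers. Let $J$ be the largest of the numbers $|\nu_i|$ and $|\mu_i|$. With $\sigma=h^{\ell'}$ and $\tau=h^\ell$, the leaves are $u(n,m)=\sigma^n\tau^m\alpha$.

A leaf is {\bf periodic} if it is independent of $m$, that is, if $\tau\alpha=\alpha$. We may regard it as a solution of \eqref{eq} on the connected graph $\Z$ in which $n$ has the four neighbors $n\pm\nu_i$, counted with multiplicity. We write $\GG$ for either this graph or $\Z^2$, and $L_u=-\Delta+g'(u)$ for the linearization about a leaf.

\begin{lemma}\label{basic}
Let $C_0=\max_{[-1,1]}F'$.
\begin{itemize}
\item[(i)] The maps $h_i^{\pm1}$ are Lipschitz with constant $C_0$, and $F'\ge4/C_0$ on $[-1,1]$. The difference $z>0$ of two leaves satisfies the Harnack inequality $z(x')\le C_0z(x)$ for $x'\sim x$.
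\item[(ii)] For every leaf, $L_u\ge0$ on $\ell^2(\Z^2)$, and also on $\ell^2(\Z)$ if $u$ is periodic. In either space the kernel of $L_u$ is trivial or is spanned by a strictly positive function.
\item[(iii)] We have $\sigma^{-1}\le\tau^m\le\sigma$ for all $m$, and $\sigma>\id$ on $(-1,1)$. Every leaf other than $\pm1$ tends to $\pm1$ as $n\to\pm\infty$, uniformly in $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{fol1}, as each of the four maps is increasing and is the inverse of one of the others.

For (ii), let a second leaf $\tilde u$ tend to $u$. By (i), a subsequence of the quotients $(\tilde u-u)/(\tilde u(0)-u(0))$ converges pointwise to a solution $v>0$ of $L_uv=0$. For real finitely supported $z$ we then have
\[
\langle L_uz,z\rangle=\sum_{\{x,x'\}:\,x\sim x'}v(x)v(x')\Big(\frac{z(x)}{v(x)}-\frac{z(x')}{v(x')}\Big)^2\ge0 .
\]
If $u$ is periodic, apply this to $z(n){\bf 1}_{|m|\le M}$, divide by $M$, and let $M\to\infty$. If $z\neq0$ is a real element of the kernel, then $|z|$ also minimizes the quadratic form. So $|z|$ lies in the kernel, and by connectedness it vanishes nowhere. This proves (ii).

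The first claim of (iii) is \eqref{fol2} for $x=(1,\pm m)$. If $\sigma\alpha=\alpha$, then also $\tau\alpha=\alpha$, so the leaf through $\alpha$ is constant and $g(\alpha)=0$. By (ii) we have $g'(\alpha)\ge0$, and so $\alpha=\pm1$. The last claim follows from the first two.
\end{proof}

\section{Complex Equilibria}

An {\bf arc} is a family of leaves $U_s$, $0\le s\le1$, regarded as functions on $\GG$, such that $U_s(0)$ is continuous and strictly increasing in $s$. We write $\psi=U_1-U_0$. For a finite set $B\subseteq\GG$, let $\partial B$ be the set of points of $B$ having a neighbor outside $B$.
\vv

\noindent{\bf Definition.} An arc has the {\bf extension property} if for every $\eps\in(0,1)$ there exist a finite set $B\ni0$, positive numbers $b(x)$ for $x\in\partial B$ with
\begin{equation}\label{small}
\sum_{x\in\partial B}\frac{\psi(x)}{b(x)}\le\eps,
\end{equation}
and a holomorphic map $\EE$ from the polydisc $\{w\in\C^{\partial B}: |w(x)|<b(x)\}$ into $\ell^2(\GG\setminus B)$, such that the following hold.
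\begin{itemize}
\item[(E1)] The function equal to $U_0+w$ on $\partial B$, and to $U_0+\EE(w)$ outside $B$, satisfies \eqref{eq} at every point outside $B$.
\item[(E2)] If $w$ is the restriction of $U_s-U_0$, then so is $\EE(w)$.
\item[(E3)] If $\im w\ge0$, then $\im\EE(w)\ge0$.
\end{itemize}

\begin{proposition}\label{noext}
No arc has the extension property.
\end{proposition}

\begin{proof}
Suppose that one does. With $\omega$ as in Condition M, let
\[
\chi(\zeta)=\log\Big|\frac{\zeta-\overline\omega}{\zeta-\omega}\Big| .
\]
This function vanishes on $\R$, and its derivative in the direction $i$ is at least some $c_1>0$ on $[-1,1]$. Since $\im F<0$ near $\omega$, there is a constant $\chi_0$ such that $\chi(\zeta)\le\chi_0$ whenever $\im\zeta\ge0$ and $\im F(\zeta)\ge0$. Choose $K>0$ with $e^{2\chi_0/K}\le5/4$, and then $\eps\le1/4$ with $2K\eps<c_1\psi(0)$. Take $B$, $b$ and $\EE$ for this $\eps$. Finally choose $\eps'>0$ with $2\eps'\sum_B\psi<c_1\psi(0)$.

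Let $\Omega$ be the open set of $w\in\C^B$ such that $|w|<b$ on $\partial B$ and no $U_0(x)+w(x)$ is a pole of $F$. For $w\in\Omega$, let $u_w$ equal $U_0+w$ on $B$ and $U_0+\EE(w|_{\partial B})$ outside $B$. The equations \eqref{eq} for $u_w$ at the points of $B$ take the form $\mathcal F(w)=0$, with $\mathcal F:\Omega\to\C^B$ holomorphic. Let $Z$ be the zero set of $\mathcal F$. By (E1), each $w\in Z$ gives a solution $u_w$ on all of $\GG$. By (E2), the set $Z$ contains the restriction of $U_s-U_0$. We denote this restriction by $\gamma(t)$, using the parameter $t=U_s(0)-U_0(0)\in[0,\psi(0)]$.

We first show that $\gamma$ is analytic on $(0,\psi(0))$. An element of the kernel of $D\mathcal F(\gamma(t))$ extends, by means of $D\EE$, to an element of the kernel of $L_{U_s}$ in $\ell^2(\GG)$. Since $\gamma(t)$ is not isolated in $Z$, the former kernel is not trivial. By Lemma \ref{basic}(ii) it is spanned by a vector $v>0$ with $v(0)=1$. Select $|B|-1$ components of $\mathcal F$ whose differentials are independent. Near $\gamma(t)$ their common zeros form a holomorphic curve which is tangent to $v$ and is parametrized by $w(0)$. This curve contains $\gamma(t')$ for real $t'$ near $t$, so it lies in $Z$ by the identity theorem. Thus $\gamma$ extends holomorphically near $t$, with values in $Z$ and with $\gamma'(t)=v>0$.

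By the choice of $\eps$ and $\eps'$, the function $c_1t-K\sum_{\partial B}\gamma(t)/b-\eps'\sum_B\gamma(t)$ is larger at $t=\psi(0)$ than at $t=0$. So it has a positive derivative at some interior point $t_*$. Put $w_*=\gamma(t_*)$ and
\[
\Theta(w)=\chi(u_w(0))-K\sum_{x\in\partial B}\log\Big|1-i\,\frac{w(x)-w_*(x)}{b(x)}\Big|
-\eps'\sum_{x\in B}\log\big|1-i(w(x)-w_*(x))\big| .
\]
Let $\mathcal P$ be the set of non-isolated points of $Z$ at which $\im w\ge0$. For small $y>0$ the point $\gamma(t_*+iy)=w_*+iy\gamma'(t_*)+O(y^2)$ belongs to $\mathcal P$, and
\[
\Theta(\gamma(t_*+iy))\ge y\Big(c_1-K\sum_{\partial B}\frac{\gamma'(t_*)}{b}-\eps'\sum_B\gamma'(t_*)\Big)-O(y^2)>0 .
\]

We next show that $\Theta$ attains its supremum over $\mathcal P$. If $w\in\mathcal P$, then $\im u_w\ge0$ on $\GG$ by (E3). Equation \eqref{eq} gives $\im F(u_w(0))\ge0$, and hence $\chi(u_w(0))\le\chi_0$. Also
\[
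\log|1-i\zeta|\ge\tfrac12\log(1+|\zeta|^2)\qquad\hbox{for }\im\zeta\ge0 .
\]
It follows that the set $\{w\in\mathcal P:\Theta(w)\ge0\}$ is bounded. On this set, the choice of $K$ gives $|w-w_*|\le b/2$ on $\partial B$, and so $|w|\le3b/4$ there by \eqref{small}. The right side of \eqref{eq} is therefore bounded for $x\in B$, which keeps $u_w(x)$ away from the poles of $F$. Since the non-isolated points form a closed subset of $Z$, the set in question is compact. Thus $\Theta$ attains a positive maximum over $\mathcal P$, and the set $\mathcal M$ of maximizers is compact.

Let $w$ be a point of $\mathcal M$ of largest Euclidean norm. As $\Theta(w)>0$, we have $\im u_w(0)>0$. If $u_w(x)$ were real at some point $x$, then \eqref{eq} would force $u_w$ to be real at the neighbors of $x$, and hence everywhere. So $\im w>0$ on $B$. Through a non-isolated point of a complex analytic set there passes a nonconstant holomorphic disc lying in the set \cite{Chirka}. Take such a disc centered at $w$, small enough to lie in $\mathcal P$. The function $\Theta$ is harmonic on the disc and is maximal at its center, so the disc lies in $\mathcal M$. But the Euclidean norm cannot have an interior maximum on a nonconstant holomorphic disc. This is a contradiction.
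\end{proof}

\begin{proposition}\label{notper}
Not all leaves are periodic.
\end{proposition}

\begin{proof}
Suppose that they are. Take $\GG=\Z$ and any arc of nonconstant leaves. We verify the extension property with $B=[-n_1,n_1]$ and with $b$ a small constant.

Since $F'(\pm1)>4$, there exist $b>0$ and $\vartheta<1$ such that, for all large $|n|$, the map $z\mapsto F(U_0(n)+z)-F(U_0(n))$ has a holomorphic inverse $T_n$ on $\{|\zeta|<4b\}$ with $T_n(0)=0$ and $|T_n'|\le\vartheta/4$. We can also arrange that $T_n$ preserves the sign of the imaginary part. Equation \eqref{eq} for $u=U_0+z$ outside $B$ becomes
\[
z(n)=T_n\Big(\sum_{n'\sim n}z(n')\Big),\qquad z=w\hbox{ on }\partial B .
\]
On functions with $|z|<b$, the right side is a contraction with constant $\vartheta$ in both $\ell^\infty$ and $\ell^2$. Iterating from zero gives a holomorphic map $\EE$ into $\ell^2$ which satisfies (E1) and (E3). Since $\psi(n)\to0$ as $|n|\to\infty$, for large $n_1$ we have \eqref{small}, and (E2) follows from the uniqueness of the fixed point. This contradicts Proposition \ref{noext}.
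\end{proof}

\section{The Tails of a Kink}

By Proposition \ref{notper}, the open set $\{\tau>\id\}$ is not empty. Let $(\alpha_-,\alpha_+)$ be one of its components. Both endpoints lie in $(-1,1)$ by Lemma \ref{basic}(iii), and the leaves $p^-<p^+$ through them are periodic. The leaves strictly between $p^-$ and $p^+$ are the kinks. We parametrize them continuously and increasingly as $U_s$, $s\in\R$, in such a way that
\[
U_{s+1}(n,m)=U_s(n,m+1),
\]
and we put $U=U_0$ and $\psi=U_1-U_0$. Our aim is to show that the arc $U_s$, $0\le s\le1$, has the extension property on $\Z^2$.

Fix $c_0,\delta_0>0$ such that $g'\ge c_0$ within distance $\delta_0$ of $\pm1$. Fix $n_0$ such that $p^-(n)$ and $p^+(n)$ lie within $\delta_0/2$ of $\operatorname{sgn}n$ for $|n|>n_0$. Let $\kappa>0$ be so small that $\Delta\beta\le c_0\beta$ for every positive function $\beta$ whose logarithm changes by at most $2\kappa$ under a unit step in $n$ or $m$. The maximum principle in the region $|n|>n_0$ gives $|p^\pm(n)-\operatorname{sgn}n|\le Ce^{-2\kappa|n|}$. Therefore
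\begin{equation}\label{psisum}
\psi(n,m)\le Ce^{-2\kappa|n|},\qquad
\sum_{\Z^2}\psi=\sum_n\big(p^+(n)-p^-(n)\big)<\infty ,
\end{equation}
and $U_s(\cdot,m)-p^\pm\to0$ in $\ell^2(\Z)$ as $m\to\pm\infty$.

The operators $L_{p^\pm}$ on $\ell^2(\Z)$ are nonnegative. They are also Fredholm, since $g'(p^\pm(n))\ge c_0$ for all but finitely many $n$. We call the end $m\to\pm\infty$ {\bf degenerate} if $L_{p^\pm}$ is not invertible. At such an end we need to know that $\psi$ decays regularly.

\begin{proposition}\label{tail}
Suppose that the end $m\to+\infty$ is degenerate. Then there is a positive decreasing sequence $\Lambda(m)$, with $\Lambda(m+1)/\Lambda(m)\to1$, such that
\[
\psi(0,m)\asymp\Lambda(m),\qquad \psi(n,m)\le Ce^{-2\kappa|n|}\Lambda(m),
\]
for all $m\ge0$ and $n\in\Z$. The analogous statement holds at the other end.
\end{proposition}

\begin{proof}
Write $p=p^+$. For small real $z\in\ell^2(\Z)$ define
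\[
\JJ(p+z)=\tfrac12\langle-\Delta z,z\rangle+\sum_n\int_0^{z(n)}\big(g(p(n)+t)-g(p(n))\big)\,dt .
\]
This functional is real analytic, its gradient at $q$ is $-\Delta q+g(q)$, and its Hessian at $p$ is $L_p$. The kernel of $L_p$ is spanned by a positive vector $v$ with $v(0)=1$, and so $L_p$ is coercive on $\{z:z(0)=0\}$. By the implicit function theorem, for small $t$ the functional $\JJ$ has a unique minimizer $P(t)$, in a fixed ball about $p$, subject to the constraint $q(0)=p(0)+t$. The function $G(t)=\JJ(P(t))$ is analytic, and
\begin{equation}\label{cubicG}
G(t)\le\JJ(p+tv)=O(|t|^3).
\end{equation}
The values of $P(t)$ lie in $[-1,1]$. Indeed, a maximum larger than $1$ would occur at some $n>n_0$, where $\Delta P=g(P)>0$, and a minimum below $-1$ is excluded in the same way.

We now express $\JJ$ in terms of the foliation. For $\alpha,\beta\in[-1,1]$ let
\[
S_i(\alpha,\beta)=\int_\alpha^{h_i^{-1}(\beta)}(\beta-h_i(t))\,dt .
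\]
By Lemma \ref{basic}(i) we have $S_i(\alpha,\beta)\asymp(\beta-h_i(\alpha))^2$. The partial derivatives of $S_i$ are $h_i(\alpha)-\beta$ and $h_i^{-1}(\beta)-\alpha$. It follows from \eqref{fol1} that $\sum_{n,i}S_i(q(n),q(n+\nu_i))$ has the same gradient as $\JJ$, and both vanish at $q=p$. Integrating along the segment from $p$ to $q$, we find that they are equal. Hence
\begin{equation}\label{weier}
\JJ(q)\asymp\sum_n\sum_{i=1}^2\big(q(n+\nu_i)-h_i(q(n))\big)^2
\end{equation}
for all $q$ near $p$ with values in $[-1,1]$. In particular $G\ge0$.

Let $\eta(m)=p(0)-U(0,m)$, which decreases to zero. Take $m$ large, and abbreviate $G_m=G(-\eta(m))$. Apply \eqref{weier} to $q=P(-\eta(m))$, and follow a fixed lattice path from $0$ to $\ell$. Each step of the path applies one of the Lipschitz maps $h_i^{\pm1}$ to the value of $q$, up to an error of at most $CG_m^{1/2}$. At the end of the path $q$ has returned to its initial value $U(0,m)$. Therefore
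\begin{equation}\label{lowerG}
\psi(0,m)=\tau(U(0,m))-U(0,m)\le CG_m^{1/2}.
\end{equation}
Next apply \eqref{weier} to $q=U(\cdot,m)$, which satisfies the same constraint. Here $h_i(q(n))=U(n+\nu_i,m+\mu_i)$, so the Harnack inequality gives
\begin{equation}\label{upperG}
G_m\le\JJ(U(\cdot,m))\le C\sum_n\psi(n,m)^2 .
\end{equation}

By \eqref{lowerG}, the analytic function $G$ does not vanish identically. By \eqref{cubicG}, then, $G(t)\asymp|t|^j$ for some integer $j\ge3$. Put $\Lambda(m)=\eta(m)^{j/2}$. From \eqref{lowerG} we obtain
\[
\eta(m)-\eta(m+1)=\psi(0,m)\le C\Lambda(m)=o(\eta(m)),
\]
and so $\Lambda(m+1)/\Lambda(m)\to1$.

Choose $m_0$ so that this ratio is at least $e^{-2\kappa}$ for $m\ge m_0$, and let $\beta(n,m)=Ce^{-2\kappa|n|}\Lambda(\max\{m,m_0\})$. For $C$ large, the Harnack inequality gives $\psi\le\beta$ on $|n|\le n_0$. On $|n|>n_0$ we have $\Delta\psi\ge c_0\psi$ and $\Delta\beta\le c_0\beta$, and $\psi$ tends to zero at infinity. Hence $\psi\le\beta$ everywhere, which is the asserted upper bound. Inserting it into \eqref{upperG}, we obtain for any $n'$ that
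\[
\Lambda(m)^2\le C\sum_{|n|\le n'}\psi(n,m)^2+Ce^{-4\kappa n'}\Lambda(m)^2 .
\]
For a fixed large $n'$ the last term can be absorbed on the left. The Harnack inequality then gives $\Lambda(m)\le C\psi(0,m)$.
\end{proof}

\section{The Exterior Problem}

Let $B\subseteq\Z^2$ be finite and nonempty, and write $E=\Z^2\setminus B$ and $\overline E=E\cup\partial B$. Suppose that we are given real functions $\uu\le U_{-1}$ and $\ou\ge U_2$ on $\overline E$. Put
\[
r=\tfrac12(\ou-\uu),\qquad \rho_0=\min\{\ou-U,\ U-\uu\}.
\]
For $x\in E$ define
\[
\gamma(x)=\max\Big\{0,\ \sum_{x'\sim x}\ou(x')-F(\ou(x)),\ F(\uu(x))-\sum_{x'\sim x}\uu(x')\Big\},
\]
which measures the failure of $\ou$ and $\uu$ to be a supersolution and a subsolution. Also define
\[
R(x)=\inf\sum_k\frac{1}{\rho_0(x_k)\rho_0(x_{k+1})},
\]
where the infimum is over all lattice paths $x_0,x_1,\dots$ in $\overline E$ from $x$ to $\partial B$.

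\begin{proposition}\label{ext}
There exists $\eps_0>0$, independent of $B$, $\uu$ and $\ou$, with the following property. Suppose that $\sup r\le\eps_0$, that $\rho_0\in\ell^2(\overline E)$, and that
\begin{equation}\label{kato}
\sum_{x\in E}R(x)\rho_0(x)\big(r(x)^3+\gamma(x)\big)\le\eps_0 .
\end{equation}
Then there is a holomorphic map $\EE:\{w\in\C^{\partial B}:|w|<\rho_0/2\}\to\ell^2(E)$ which satisfies {\rm(E1)} and {\rm(E3)}, and which satisfies {\rm(E2)} for each $s\in[0,1]$ such that $U_s-U$ lies in this polydisc.
\end{proposition}

In this section, constants are independent of $B$, $\uu$ and $\ou$. For real $\alpha<\beta$ let
\[
\varrho(z;\alpha,\beta)=\frac{\beta-\alpha}{4}-\frac{|z-\frac12(\alpha+\beta)|^2}{\beta-\alpha}.
\]
The Poincar\'e metric of the disc with diameter $[\alpha,\beta]$ is $|dz|/\varrho$. Inside this disc, $\varrho$ lies between one half of the distance to the boundary and that distance itself. The function $\varrho$ is concave and homogeneous of degree one in $(z,\alpha,\beta)$, so it is superadditive. Its derivatives are given by
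\begin{equation}\label{deriv}
\frac{\partial\varrho}{\partial\alpha}=-\frac{|z-\beta|^2}{(\beta-\alpha)^2},\qquad
\frac{\partial\varrho}{\partial\beta}=\frac{|z-\alpha|^2}{(\beta-\alpha)^2},\qquad
|\nabla_z\varrho|=\frac{|2z-\alpha-\beta|}{\beta-\alpha}.
\end{equation}

Let $\mathsf D(x)$ be the open disc with diameter $[\uu(x),\ou(x)]$. For a function $u$ with $u(x)\in\mathsf D(x)$, write
\[
\rho(x)=\varrho\big(u(x);\uu(x),\ou(x)\big).
\]
By the Harnack inequality, each point of $[U_0(x),U_1(x)]$ is at least $\psi(x)/C$ away from the boundary of $\mathsf D(x)$. So there is a constant $D\ge2$ such that this interval lies at Poincar\'e distance less than $D$ from $U(x)$. By \eqref{deriv}, the function $\log\varrho$ is Lipschitz with constant one in the Poincar\'e metric. Hence
\begin{equation}\label{comp}
\rho(x)\asymp\rho_0(x)\qquad\hbox{if }u(x)\hbox{ is within Poincar\'e distance }2D+1\hbox{ of }U(x).
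\end{equation}

The first lemma says that $\rho$ is a supersolution of the linearized equation, up to an error which is cubic in $r$.

\begin{lemma}\label{schwarz}
Let $\sup r$ be small. Suppose that $u$ satisfies \eqref{eq} at $x\in E$, and that its values at $x$ and at the neighbors of $x$ lie in the corresponding discs. Let $\lambda(x)$ denote either of the real numbers
\begin{equation}\label{lam}
|F'(u(x))|\qquad\hbox{or}\qquad\frac12\int_{-1}^1F'\big(\re u(x)+it\im u(x)\big)\,dt .
\end{equation}
Then
\[
\lambda(x)\rho(x)\ge\sum_{x'\sim x}\rho(x')-C\big(r(x)^3+\gamma(x)\big).
\]
\end{lemma}

\begin{proof}
Write $z=u(x)$, $\alpha=\uu(x)$, $\beta=\ou(x)$, $r=r(x)$ and $\gamma=\gamma(x)$. Recall that $F$ is holomorphic near $[-1,1]$, and that $F'\ge4/C_0$ on this interval. Both numbers in \eqref{lam} therefore equal $F'(\re z)+O(r^2)$. As $\rho(x)\le r$, it suffices to treat the first.

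Let $T$ be the real M\"obius map which agrees with $F$ to second order at the center of $\mathsf D(x)$. On this disc, $F-T=O(r^3)$ and $F'-T'=O(r^2)$. By conformal invariance of the Poincar\'e metric,
\[
|T'(z)|\,\varrho(z;\alpha,\beta)=\varrho(Tz;T\alpha,T\beta).
\]
We have $F(\beta)-F(\alpha)\asymp r$ and $|F(z)-F(\alpha)|\le Cr$. So the derivatives \eqref{deriv} remain bounded when we replace $T$ by $F$ on the right, and also when we then enlarge the interval. This gives
\[
|F'(z)|\rho(x)\ge\varrho\big(F(z);F(\alpha)-\gamma,F(\beta)+\gamma\big)-C(r^3+\gamma).
\]
By the definition of $\gamma$, the interval $[F(\alpha)-\gamma,F(\beta)+\gamma]$ contains $[\sum\uu(x'),\sum\ou(x')]$. Moreover $F(z)=\sum u(x')$. The result follows, since $\varrho$ increases with the interval and is superadditive.
\end{proof}

For a finite set $E'\subseteq E$, let $\partial^*E'\subseteq\overline E$ be the set of points outside $E'$ which have a neighbor in $E'$.

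\begin{lemma}\label{linear}
Assume the hypotheses of Proposition \ref{ext}, with $\eps_0$ small. Let $u$ solve \eqref{eq} on $E'$, and lie within Poincar\'e distance $2D+1$ of $U$ on $E'\cup\partial^*E'$. Let $\lambda$ be as in \eqref{lam}, and let $z\ge0$ satisfy $\lambda(x)z(x)\le\sum_{x'\sim x}z(x')$ on $E'$. Then the ratio $\Phi=z/\rho$ satisfies
\begin{equation}\label{green}
\Phi(x)\le\Phi_0(x)+\sum_{y\in E'}k(y)\Phi(y),\qquad x\in E'.
\end{equation}
Here $k=CR\rho_0(r^3+\gamma)$ has sum at most $1/2$, and $\Phi_0$ is the function on $E'$ which is harmonic for the conductances $\rho(x)\rho(x')$ and equals $\Phi$ on $\partial^*E'$. In particular,
\begin{equation}\label{maxp}
\max_{E'}\Phi\le2\max_{\partial^*E'}\Phi .
\end{equation}
\end{lemma}

\begin{proof}
Multiply the inequality of Lemma \ref{schwarz} by $\rho(x)\Phi(x)$, and use the hypothesis on $z$. This gives
\[
\sum_{x'\sim x}\rho(x)\rho(x')\big(\Phi(x)-\Phi(x')\big)\le C\rho(x)\big(r(x)^3+\gamma(x)\big)\Phi(x).
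\]
Let $\mathcal G$ be the Dirichlet Green's function on $E'$ of the operator on the left. By the maximum principle, $0\le\mathcal G(x,y)\le\mathcal G(y,y)$. The last quantity is the effective resistance between $y$ and $\partial^*E'$, which is at most the resistance of any path joining them \cite[Chapter 2]{LP}. Every path from $y$ to $\partial B$ meets $\partial^*E'$, so $\mathcal G(y,y)\le CR(y)$ by \eqref{comp}. This proves \eqref{green}. The bound on the sum of $k$ follows from \eqref{kato}, and \eqref{maxp} follows from \eqref{green}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
Let $E_j$ be the part of $E$ in the square $|n|,|m|\le j$, with $j$ large. Then $\partial^*E_j$ consists of $\partial B$ and an outer boundary, which we call $\Sigma_j$. For each $x$, let $T_x$ be the real increasing M\"obius map from the unit disc onto $\mathsf D(x)$ with $T_x(0)=U(x)$. Put $\vartheta=\tanh(D/2)$.

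Given $\zeta\in\C^{\partial^*E_j}$ with $|\zeta(x)|<\vartheta$, we solve \eqref{eq} on $E_j$ with boundary values $T_x(t\zeta(x))$ by continuation in $t\in[0,1]$, starting from $u=U$. As long as $u$ is within distance $2D+1$ of $U$, Lemma \ref{linear} applies to the modulus of any solution of the linearized equation. By \eqref{maxp}, the linearized Dirichlet problem is then injective, and hence invertible. Applying \eqref{maxp} to $|\partial_tu|$ shows that the Poincar\'e speed of $u(x)$ at an interior point is at most twice the largest speed on the boundary. The latter is at most $2\vartheta/(1-t^2\vartheta^2)$, whose integral over $[0,1]$ is $D$. So $u$ stays within distance $2D$ of $U$, and the continuation reaches $t=1$. The resulting solution $u^j_\zeta$ is holomorphic in $\zeta$, and $|u^j_\zeta-U|\le C\rho_0$ by \eqref{comp}.

This solution has two further properties. First, if its boundary values have nonnegative imaginary part, then $\im u^j_\zeta\ge0$ on $E_j$. Indeed, the second choice of $\lambda$ in \eqref{lam} satisfies $\im F(u)=\lambda\im u$, so Lemma \ref{linear} applies to $z=\max\{-\im u^j_\zeta,0\}$, which vanishes on the boundary. Second, if the boundary values are those of $U_s$ with $s\in[0,1]$, then $u^j_\zeta=U_s$. For the set of $s$ with this property contains $0$, is closed, and is open by the invertibility of the linearization.

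Now let $|w|<\rho_0/2$ on $\partial B$. Then $U+w$ is at Poincar\'e distance less than $2\le D$ from $U$. Take the solution with boundary values $U+w$ on $\partial B$ and $U$ on $\Sigma_j$, subtract $U$, and extend by zero to $E$. Call the result $\EE_j(w)$. Since $|\EE_j|\le C\rho_0$ and $\rho_0\in\ell^2$, Montel's theorem gives a subsequence which converges in $\ell^2(E)$, locally uniformly in $w$. The limit $\EE$ is holomorphic and satisfies (E1) and (E3).

It remains to prove (E2). Let $w=U_s-U$ on $\partial B$. Keep these values fixed, and move the values on $\Sigma_j$ from $U$ to $U_s$ along the paths $T_x(t\zeta(x))$. The solution then moves from $U+\EE_j(w)$ to $U_s$. The speed $\Phi=|\partial_tu|/\rho$ vanishes on $\partial B$, and it is bounded uniformly in $j$ and $t$ by \eqref{maxp}. The harmonic function $\Phi_0$ in \eqref{green} has no more energy than the function with the same boundary values which vanishes on $E_j$. Its energy is thus at most $C\sum\rho_0(x)\rho_0(x')$, summed over the edges meeting $\Sigma_j$, and this tends to zero as $j\to\infty$. The Cauchy--Schwarz inequality along a fixed path from $x$ to $\partial B$ now shows that $\Phi_0(x)\to0$ for each $x$, uniformly in $t$. By \eqref{green} and dominated convergence, the bounded function $\overline\Phi(x)=\limsup_j\sup_t\Phi(x)$ satisfies $\overline\Phi\le\frac12\sup\overline\Phi$. So it vanishes, and $\EE_j(w)\to U_s-U$ pointwise.
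\end{proof}

\section{The Proof of Theorem \ref{main}}

We now construct functions $\uu$ and $\ou$ to which Proposition \ref{ext} applies. They must be wide on $\partial B$ compared with $\psi$, in order that \eqref{small} hold, and yet narrow enough for \eqref{kato}. At a degenerate end the width is supplied by distant leaves. Elsewhere it is supplied by a strict supersolution.

\begin{proposition}\label{hasext}
The arc $U_s$, $0\le s\le1$, has the extension property on $\Z^2$.
\end{proposition}

\begin{proof}
Given $\eps$, we choose four large integers $A$, $N\ge A$, $M$ and $n_1$, in this order. Constants $C$ are independent of all four, and constants $C_N$ may depend on $A$ and $N$. Let
\[
B=\{|n|\le n_1,\ |m|\le M\},
\]
and let $\Gamma\subseteq E$ be the union of the half strips $\{|n|\le n_0,\ \pm m>M\}$ over the degenerate ends, if there are any.

\vv\noindent{\it Step 1: a strict supersolution.} At a degenerate end put $v^\pm=1$. At a nondegenerate end put
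\[
v^\pm=1+\Big(c_0+\max_{[-1,1]}|g'|\Big)L_{p^\pm}^{-1}{\bf 1}_{[-n_0,n_0]} .
\]
Here $L_{p^\pm}$ is positive definite and has nonpositive off-diagonal entries, so its inverse preserves positivity. In both cases $1\le v^\pm\le C$, and $v^\pm(n)\to1$ as $|n|\to\infty$. We have $L_{p^\pm}v^\pm\ge c_0$ for $|n|>n_0$, and for all $n$ at a nondegenerate end.

Let $v(n,m)$ equal $v^+(n)$ for $m>0$ and $v^-(n)$ for $m\le0$. There is a constant $\delta_1>0$ such that, when $M$ and $n_1$ are large,
\begin{equation}\label{strict}
-\Delta v+g'(u)v\ge c_0/2\quad\hbox{on }E\setminus\Gamma,
\qquad\hbox{if }U_{-N}-\delta_1\le u\le U_N+\delta_1 .
\end{equation}
Indeed, where $|m|>M$ such a function $u$ is uniformly close to $p^\pm$, and where $|n|>n_1$ it is close to $\pm1$ while $v$ is close to $1$.

Define
\begin{gather*}
\Psi_\pm=\sum_{M-J<\pm m\le M}\ \sum_n e^{\kappa|n|}\psi(n,m),\\
e(n,m)=A\,v(n,m)\,e^{-\kappa|n|}\max_\pm\Psi_\pm e^{-\kappa|m\mp M|}.
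\end{gather*}
By \eqref{psisum} we have $\Psi_\pm\to0$ as $M\to\infty$, so $e$ tends to zero in $\ell^1(\Z^2)$. The logarithm of $e/v$ changes by at most $\kappa$ under a unit step in $n$ or $m$. We may assume that $\kappa$ was chosen small in terms of $c_0$, $J$ and $\sup v$. Then \eqref{strict} gives $-\Delta e+g'(u)e\ge0$ on $E\setminus\Gamma$, for the same functions $u$.

Now set
\[
\ou=U_N+e,\qquad \uu=U_{-N}-e .
\]
Since $U_{\pm N}$ solve \eqref{eq}, the mean value theorem gives
\begin{equation}\label{defect}
\gamma=0\ \hbox{ on }E\setminus\Gamma,\qquad \gamma\le Ce\ \hbox{ on }\Gamma .
\end{equation}
By the Harnack inequality,
\begin{equation}\label{sizes}
e\le\rho_0,\qquad C^{-1}(\psi+e)\le\rho_0\le r\le C_N(\psi+e).
\end{equation}
In particular $\rho_0\in\ell^2$, and $\sup_{\overline E}r\le\eps_0$ when $M$ and $n_1$ are large.

\vv\noindent{\it Step 2: the boundary sum.} Each point of $\partial B$ has either $M-J<|m|\le M$ or $n_1-J<|n|\le n_1$. By the definition of $\Psi_\pm$, the points of the first kind contribute at most $2e^{\kappa J}/A$ to $\sum_{\partial B}\psi/e$. By \eqref{psisum}, the contribution of the others tends to zero as $n_1\to\infty$ with $M$ fixed. So \eqref{small} holds with $b=e/2$, if $A$ and $n_1$ are large.

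\vv\noindent{\it Step 3: the cubic term in \eqref{kato}.} We claim that each $x\in E$ is joined to $\partial B$ by a path on which $\psi+e\ge C^{-1}(\psi+e)(x)$. A unit step in $n$ or $m$ can be made along a lattice path of bounded length, on which $\psi$ and $e$ change by bounded factors. So we may use such steps. We stop when the path first enters $B$, and we erase any loops.

If $e(x)\ge\psi(x)$, first move $m$ monotonically into $[-M,M]$, and then move $n$ toward $0$. The function $e/v$ does not decrease under these steps.

Suppose instead that $\psi(x)>e(x)$. We have $\Delta\psi=g'(u)\psi$ for some $u$ between $U_0$ and $U_1$. Comparing with \eqref{strict}, we see that every point of $E\setminus\Gamma$ has a neighbor at which $\psi/v$ is strictly larger. Since $\psi$ tends to zero at infinity, following such neighbors leads to $B\cup\Gamma$ after finitely many steps. From a point of $\Gamma$, decrease $|m|$ until $B$ is reached. On this last part of the path $\psi$ is comparable to $\Lambda$, which increases along it. This proves the claim.

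Write $\mathcal N$ for the sum of $\psi+e$ over $\overline E$. By \eqref{sizes}, the resistance of an edge of our path which starts at $y$ is at most
\[
C(\psi+e)(x)^{-2}\le C(\psi+e)(x)^{-3}(\psi+e)(y).
\]
The path visits no point twice, so $R(x)\le C\mathcal N(\psi+e)(x)^{-3}$. Therefore
\begin{equation}\label{sum1}
\sum_ER\rho_0r^3\le C_N\,\mathcal N^2 .
\end{equation}
Since $\psi\in\ell^1(\Z^2)$, the right side tends to zero as $M$ and $n_1$ tend to infinity.

\vv\noindent{\it Step 4: the defect term in \eqref{kato}.} By \eqref{defect} only $\Gamma$ contributes. Suppose that the end $m\to+\infty$ is degenerate, the other end being similar. Proposition \ref{tail} gives $\Psi_+\asymp\Lambda(M)$. Since $\Lambda(m+1)/\Lambda(m)\to1$, for large $M$ we have $\Psi_-e^{-2\kappa M}\le\Psi_+$, and $\Lambda(M)\le e^{\kappa(m-M)/2}\Lambda(m)$ for $m\ge M$. Hence, within any fixed distance of the half strip,
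\[
e(n,m)\le CA\,e^{-\kappa(m-M)/2}\Lambda(m).
\]
In the same region, each of $U_N-U$ and $U-U_{-N}$ is a sum of $N$ terms $\psi(n,m+j)$ with $|j|\le N$. Once $M$ is large in terms of $N$, these terms are all comparable to $\Lambda(m)$, with constants independent of $N$. As $N\ge A$, it follows that $\rho_0\asymp N\Lambda(m)$ there. The path which decreases $m$ until $B$ is reached then shows that
\[
R(n,m)\le\frac{C(m-M)}{N^2\Lambda(m)^2}
\]
on the half strip. Altogether,
\begin{equation}\label{sum2}
\sum_ER\rho_0\gamma\le C\,\frac AN\sum_{j\ge1}je^{-\kappa j/2}\le C\,\frac AN .
\end{equation}

We now choose $A$ as required by Step 2, and then $N$ so that \eqref{sum2} is at most $\eps_0/2$. We then choose $M$ and $n_1$ so large that the preceding estimates hold and \eqref{sum1} is at most $\eps_0/2$. Proposition \ref{ext} applies. Since $b=e/2\le\rho_0/2$, and $\psi<b$ on $\partial B$ by \eqref{small}, it provides the required map $\EE$.
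\end{proof}

\begin{proof}[Proof of Theorem \ref{nofol}]
Propositions \ref{noext} and \ref{hasext} contradict each other. So the foliation which we have assumed since Section 2 does not exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu\in\Z^2$ be the primitive vector with direction $\theta_0$. If no $\delta$ as in \eqref{arc} exists, then there are sequences $a_j\to a_0$ and $\nu^j\to\nu$ with $c(a_j,\nu^j)\ne0$. Proposition \ref{limit} gives a foliation for $f(\cdot,a_0)$, contrary to Theorem \ref{nofol}. The last assertion holds because the rational directions are dense.
\end{proof}

\section{Genericity and Frozen Interfaces: The Proofs of Theorems \ref{generic} and \ref{frozen}}

\begin{proof}[Proof of Theorem \ref{generic}]
The set $\mathcal B$ is open in the subspace of $C^2[-1,1]$ defined by $g(\pm1)=0$ and $\int g=0$, and polynomials are dense in this subspace. For each type $(\nu,\ell)$, the set of $g\in\mathcal B$ which have a foliation of that type is closed in $\mathcal B$, by Lemma \ref{compact}. It contains no polynomial, by Theorem \ref{nofol}, and so it is nowhere dense. There are countably many types. Hence the set $\mathcal B_0$ of functions having no foliation is residual. For $f(\cdot,a_0)\in\mathcal B_0$, the conclusion follows from Proposition \ref{limit} as in the proof of Theorem \ref{main}.
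\end{proof}

\begin{proof}[Proof of Theorem \ref{frozen}]
Write $n=x\cdot\nu$ and $y=x\cdot\ell$. The values of $y$ at neighboring sites differ by at most $J$. Replacing $\ell$ by $-\ell$ if necessary, we may assume that $H$ is nonincreasing. By \eqref{arc}, there is $\delta_1>0$ such that $c(a,\nu+\ell/L)=0$ for $|a-a_0|\le\delta_1$ and all large integers $L$. Put $a_1=a_0+\delta_1$.

For all sufficiently small $\eps$ there is a constant $c_\eps>0$ such that
\begin{equation}\label{margin}
f(t,a_1)-f(t-\eps,a)\ge c_\eps\qquad\hbox{for }t\in[-1+\eps,1],\quad|a-a_0|\le\delta_1/2 .
\end{equation}
This follows from $f'>0$ when $t$ is near $\pm1$, and from $\partial f/\partial a>0$ for the remaining $t$. Fix such an $\eps$, and a large integer $L$ with $32J/L\le c_\eps$. Let $\phi$ be the profile of a standing front for $a=a_1$ in the direction $\nu+\ell/L$. Since $\phi$ has total variation $2$,
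\[
\sum_{j=0}^{L-1}\sum_{n\in\Z}\Big[\phi\Big(n+\frac{j+2J}{L}\Big)-\phi\Big(n+\frac{j-2J}{L}\Big)\Big]=8J .
\]
So after a translation of $\phi$ we have
\begin{equation}\label{terrace}
\phi(n+2J/L)-\phi(n-2J/L)\le8J/L\qquad\hbox{for all }n\in\Z .
\end{equation}

Let $\delta\le\min\{\delta_1/2,\,1/(2L)\}$. The jumps of the function $L\lfloor-H(y)\rfloor$, $y\in\Z$, are then at least $L$ apart. Replace each jump by a ramp of slope one. This gives a function $k:\Z\to\Z$ with $|k/L+H|\le2$, whose increments equal $0$ or $1$, and equal $0$ only where $k\in L\Z$. Define
\[
q(x)=\phi\big(n-n_*+k(y)/L\big),
\]
where the integer $n_*$ is chosen so that $\phi(2-n_*)\le-1+\eps$.

Fix a site $x$, and compare $q$ with the exact equilibrium $x'\mapsto\phi(n'-n_*+(k(y)+y'-y)/L)$. If $k(y)$ is at distance at least $J$ from $L\Z$, the two functions agree at $x$ and at its neighbors. Otherwise, for each neighbor $x'$, both $k(y')$ and $k(y)+y'-y$ lie within $2J$ of the same multiple of $L$. The two functions then differ by at most $8J/L$ at $x'$, by \eqref{terrace}. In either case
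\[
|\Delta q-f(q,a_1)|\le32J/L\le c_\eps .
\]
Together with \eqref{margin}, this shows that $\uu=\max\{q-\eps,-1\}$ is a stationary subsolution of \eqref{LDE} for $|a-a_0|\le\delta$.

By the choice of $n_*$ we have $\uu=-1$ where $n\le H(y)$, so $\uu\le u(\cdot,0)$. The comparison principle gives $u(\cdot,t)\ge\uu$ for all $t\ge0$. Hence $u(x,t)\ge1-2\eps$ whenever $n-H(y)\ge R$, where $R$ depends only on $\phi$ and $\eps$. The same construction with $a_0-\delta_1$ in place of $a_1$ yields a supersolution, which gives $u(x,t)\le-1+2\eps$ whenever $n-H(y)\le-R$. Since $|u|\le1$ and $\eps$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aubry} S. Aubry and P. Y. Le Daeron, The discrete Frenkel--Kontorova model and its extensions I, {\it Physica D} 8 (1983), 381--422.

\bibitem{Bangert} V. Bangert, On minimal laminations of the torus, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 95--138.

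\bibitem{BHL} J. J. Bramburger, D. J. Hill and D. J. B. Lloyd, Localized patterns, arXiv:2404.14987.

\bibitem{CMV} J. W. Cahn, J. Mallet-Paret and E. S. Van Vleck, Traveling wave solutions for systems of ODEs on a two-dimensional spatial lattice, {\it SIAM J. Appl. Math.} 59 (1998), 455--493.

\bibitem{Chirka} E. M. Chirka, {\it Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\bibitem{DMCK} A. Dean, P. Matthews, S. Cox and J. King, Orientation-dependent pinning and homoclinic snaking on a planar lattice, {\it SIAM J. Appl. Dyn. Syst.} 14 (2015); arXiv:1407.4695.

\bibitem{dFdM} E. de Faria and W. de Melo, Rigidity of critical circle mappings II, {\it J. Amer. Math. Soc.} 13 (2000), 343--370.

\bibitem{FM} W. M. Feldman and P. S. Morfe, The occurrence of surface tension gradient discontinuities and zero mobility for Allen--Cahn and curvature flows in periodic media, arXiv:2108.00558.

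\bibitem{HSV} J. Hesoun, P. Stehl\'{\i}k and J. Volek, Collapse of propagation failure and explicit traveling waves for bistable lattice equations, arXiv:2611.37696.

\bibitem{HMP} A. Hoffman and J. Mallet-Paret, Universality of crystallographic pinning, {\it J. Dynam. Differential Equations} 22 (2010), 79--119; arXiv:0811.0093.

\bibitem{HPS} H. J. Hupkes, D. Pelinovsky and B. Sandstede, Propagation failure in the discrete Nagumo equation, {\it Proc. Amer. Math. Soc.} 139 (2011), 3537--3551.

\bibitem{JH} M. Juki\'c and H. J. Hupkes, Curvature-driven front propagation through planar lattices in oblique directions, arXiv:2107.04418.

\bibitem{Keener} J. P. Keener, Propagation and its failure in coupled systems of discrete excitable cells, {\it SIAM J. Appl. Math.} 47 (1987), 556--572.

\bibitem{LiCui} W.-L. Li and X. Cui, Heteroclinic solutions for a generalized Frenkel--Kontorova model by minimization methods of Rabinowitz and Stredulinsky, arXiv:1907.08351.

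\bibitem{LP} R. Lyons and Y. Peres, {\it Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{MP99} J. Mallet-Paret, The global structure of traveling waves in spatially discrete dynamical systems, {\it J. Dynam. Differential Equations} 11 (1999), 49--127.

\bibitem{MP01} J. Mallet-Paret, Crystallographic pinning: direction dependent pinning in lattice differential equations, preprint, 2001.

\bibitem{Mather} J. N. Mather, A criterion for the non-existence of invariant circles, {\it Publ. Math. IH\'ES} 63 (1986), 153--204.

\bibitem{Moser} J. Moser, Minimal solutions of variational problems on a torus, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 3 (1986), 229--272.

\bibitem{Ushiki} S. Ushiki, Sur les liaisons-cols des syst\`emes dynamiques analytiques, {\it C. R. Acad. Sci. Paris S\'er. A} 291 (1980), 447--449.

\end{thebibliography}

\end{document}
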